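\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Generic uniqueness in the inverse problem of diffraction]
{Generic Delone Point Processes\\ are Determined by their Powder Diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any aperiodic ergodic Delone point process in $\RR^d$ and move each point slightly, by a rule depending on its surroundings. We prove that, for a generic rule, the distribution of pair distances on a bounded interval determines the resulting process among all stationary point processes, up to orthogonal transformations. No spectral assumption is made, and the rule may be required to respect point symmetries. For Euclidean model sets with convex polytopal windows, almost every rule of large finite range gives a process determined by its powder diffraction. For undisplaced pure point processes we describe all ergodic point processes with the same correlations up to a given order $j\ge4$.
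\end{abstract}

\maketitle

\section{The Setting}

\subsection{Diffraction and structure}
A diffraction experiment sees only the pairs of atoms in a structure. If the sample is a powder, directions are averaged out as well, and what remains is the distribution of interatomic distances. Different structures can share these data, and the usual response has been to ask for correlations of higher order. The aim of this paper is to show that generically no higher correlations are needed.

The notion of genericity is suggested by the physics. The atoms of a solid do not sit at the ideal sites of a tiling model. Each is pushed off its site by a small vector that depends on its environment. We call such a rule a {\bf displacement}, and we ask whether the displaced structure can be recovered when neither the ideal structure nor the rule is known.

For every aperiodic ergodic Delone process and a Baire generic displacement, the answer is yes, and short distances suffice (Thm.~\ref{main}). Under finite local complexity the same holds almost surely for random displacements whose dependence on distant atoms decays fast enough. For the usual quasicrystal models exponential decay will do (Thm.~\ref{random}). Consequently every free ergodic action of $\RR^d$, including mixing actions and actions of positive entropy, is realized by a point process that its diffraction determines (Cor.~\ref{universal}). For model sets with convex polytopal windows, finitely many parameters are enough (Thm.~\ref{model}). Point symmetries can be retained (Thm.~\ref{symmetric}).

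Without displacement the situation is different. We give the exact condition for a pure point process to be determined by its correlations up to order $j\ge 4$ (Thm.~\ref{criterion}), and a regular model set for which no finite order suffices (Prop.~\ref{example}).

\subsection{Background}
Much of what is known about the inverse problem is negative. There are distinct model sets with the same diffraction \cite{BG1}, and diffraction does not distinguish the Rudin--Shapiro sequence from coin tossing \cite{BG2}. D.~Mermin suggested that for quasicrystals the second and third correlations together should be enough \cite{Mermin}. D.~Lenz and R.~V.~Moody proved this for pure point processes without extinctions. More generally, they showed that correlations up to order $2n+1$ suffice if every eigenvalue is a sum of $n$ Bragg peaks \cite{LM1}. They asked whether extinctions are a real obstruction or only a limitation of the method. Later they classified the solutions of the pure point inverse problem in a class of abstract processes, which need not be point processes \cite{LM2}.

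X.~Deng and Moody showed that three-point correlations determine regular model sets with real internal space, and that this can fail for other internal spaces \cite{DM}. Bounds for periodic structures are found in \cite{GM,CO}, and generic periodic sets are distinguished by invariants richer than pair data in \cite{EH}. Uniqueness from diffraction alone follows from covariogram theorems when the window is a planar convex body or a three-dimensional convex polytope, and the competing windows are also assumed convex \cite{AB,Bianchi}. We know of no earlier generic uniqueness theorem for arbitrary aperiodic processes.

Our starting point is a theorem of M.~Boutin and G.~Kemper: a generic finite configuration is determined by its unlabelled distances \cite{BK}. Lemma~\ref{generic} adapts the key step of that theory, in the form used in \cite{GGTZ}; see also \cite{GTT}. For a stationary process there are further difficulties. There may be uncountably many distances, only their statistics are known, and a competing process is not assumed to be generic, relatively dense or ergodic. It might, for instance, break up into small clusters. These are dealt with in Prop.~\ref{reconstruct}.

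Displacements are a standard tool in the subject \cite{BL}. The idea of recording the state of a dynamical system in the local geometry of a Delone set also appears in the realization theorems of M.~Bj\"orklund \cite{Bj}, where the state is recovered from a configuration rather than from pair statistics. Our almost sure argument is in the spirit of \cite{Myc,SYC}.

\subsection{Hulls and displacements}
We write $B(x,t)$ for the closed ball in $\RR^d$, $d\ge1$, and put $B_t=B(0,t)$ and $Q=[0,1)^d$. Let $\cD_r$ be the compact space of $r$-separated subsets of $\RR^d$ with the local topology. We consider pairs $(X,\mu)$ satisfying
\begin{itemize}
\item[{\bf A(i)}] $X\subset\cD_r$ is closed and translation invariant, and every ball of radius $s$ meets every $\vL\in X$;
\item[{\bf A(ii)}] $\mu$ is an invariant ergodic probability measure on $X$;
\item[{\bf A(iii)}] $\mu$-almost every $\vL$ has no nonzero period.
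\end{itemize}
Let $\Xi=\{\vL\in X:0\in\vL\}$. The {\bf Palm measure} $\nu$ on $\Xi$ is defined by
\[
\int_X\sum_{x\in\vL}F(x,\vL-x)\,d\mu=\int_\Xi\int_{\RR^d}F(x,\vL)\,dx\,d\nu .
\]
Its total mass is the density $\rho$. We use three standard facts \cite{DVJ}. A finite invariant measure on Delone sets is determined by its Palm measure. Its total mass is the Palm integral of the volume of the Voronoi cell of $0$. Finally, the {\bf mass transport principle} holds: for a stationary point process $\vG$ and a nonnegative translation invariant function $F(x,y,\vG)$, the sums $\sum_{x\in\vG\cap Q}\sum_{y\in\vG}F$ and $\sum_{y\in\vG\cap Q}\sum_{x\in\vG}F$ have the same expectation.

The {\bf $n$-patch} of $\vL$ at $x\in\vL$ is $(\vL-x)\cap B_n$. We allow $n=\infty$, and then the patch is $\vL-x$. The hull has {\bf finite local complexity} if the number $p(n)$ of $n$-patches is finite for each finite $n$.

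\begin{definition}
A {\bf displacement} is a Borel map $\phi:\Xi\to B_{r/4}$. It has {\bf range} $n\le\infty$ if $\phi(\vL)$ depends only on $\vL\cap B_n$. We put
\[
\vL^\phi=\{x+\phi(\vL-x):x\in\vL\}\in\cD_{r/2}
\]
and write $\mu^\phi$ for the law of $\vL^\phi$.
\end{definition}

\subsection{Correlations and distances}
A {\bf stationary point process} is a random locally finite set $\vG\subset\RR^d$ with translation invariant law. Its autocorrelation and its {\bf distance measure} are
\[
\gamma_\vG=\EE\sum_{x\in\vG\cap Q}\sum_{y\in\vG}\delta_{y-x},
\qquad
\sigma_\vG=\EE\sum_{x\in\vG\cap Q}\sum_{y\in\vG}\delta_{|y-x|}.
\]
The density is $\sigma_\vG(\{0\})$. The diffraction is $\widehat{\gamma_\vG}$, and its average over $O(d)$ is the {\bf powder diffraction}; compare \cite{BFG}. Averaging commutes with the Fourier transform, so the powder diffraction and $\sigma_\vG$ carry the same information. We write $\sigma^\phi$ for the distance measure of $\mu^\phi$.

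\begin{definition}
The process $\mu^\phi$ is {\bf determined by its distances in} $I\subset[0,\infty)$ if every stationary point process with $\sigma_\vG=\sigma^\phi$ on $I$ has law
\begin{equation}\label{mixture}
\int_{O(d)}g\mu^\phi\,d\lambda(g)
\end{equation}
for some probability measure $\lambda$ on $O(d)$.
\end{definition}

All the mixtures \eqref{mixture} have the same distance measure, so nothing stronger can be true. An ergodic process of this form is a single $g\mu^\phi$.

\section{Patches and distances}

\subsection{The patch graph}\label{graph}
We first fix some constants. For $R\ge r$, an $r/2$-separated subset of a ball of radius $4R$ has at most $N_1\le C(d,r)R^{d-1}$ points on any one sphere or hyperplane, where $N_1\ge1$ is an integer. Put $N=2(d+4)^3N_1$. Every $\vL\in\Xi$ has at least $((R-s)/s)^d$ points in $B_R$. So we can fix $R\ge3s+r$, depending only on $d,r,s$, such that
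\begin{equation}\label{degree}
\#(\vL\cap B_R)-1\ge N\qquad(\vL\in\Xi).
\end{equation}
Put $R_0=9R$.

We treat two cases together. For $n=\infty$, let $V\subset\Xi$ be a Borel set of full measure that consists of sets without periods and is closed under $\vL\mapsto\vL-z$, $z\in\vL$. For finite $n$ we assume
\begin{itemize}
\item[{\bf A(iv)}] $X$ has finite local complexity, and no element of $X$ has a nonzero period,
\end{itemize}
and let $V$ be the finite set of $n$-patches. A displacement of range $n$ is a function on $V$.

Say that $z$ {\bf leads} from $a\in V$ to $b\in V$ if $0<|z|\le9R$ and some $\vL\in\Xi$ has $n$-patches $a$ at $0$ and $b$ at $z$. Then $-z$ leads from $b$ to $a$.

\begin{lemma}\label{walks}
There is a finite $n_0\ge27R$ such that, for $n\ge n_0$, the vectors along any closed walk of at most three steps sum to zero. For $n=\infty$ this holds without {\bf A(iv)}.
\end{lemma}

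\begin{proof}
If the walk starts at $a$ and its vectors sum to $z$, then $a$ and $a-z$ agree on $B_{n-27R}$. For $n=\infty$ this forces $z=0$. For finite $n\ge27R$ it gives $z\in a$, so a nonzero $z$ satisfies $r\le|z|\le27R$. If this happened for arbitrarily large $n$, compactness would give an element of $X$ with a nonzero period.
\end{proof}

From now on $n_0\le n\le\infty$. Join $a$ and $b$ if some vector leads from $a$ to $b$. By the lemma this gives a graph $\cG$ without loops, the vector $z(a,b)$ is unique, and it is additive on triangles. So is
\[
v(a,b)=z(a,b)+\phi(b)-\phi(a).
\]
The {\bf length} of the edge $\{a,b\}$ is $|v(a,b)|\ge r/2$. Let $D$ be the set of lengths.

\begin{definition}
A displacement $\phi$ is {\bf independent} over a countable field $K\subset\RR$ if, for some $V$ as above, $\phi=\psi+\theta$ on $V$, where
\[
z(a,b)+\psi(b)-\psi(a)\in K^d\quad\mbox{for all edges},
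\]
and the coordinates $\theta_i(a)$, $a\in V$, $1\le i\le d$, form an algebraically independent family over $K$.
\end{definition}

Call a finite set {\bf scalene} if its pairwise distances are all different.

\begin{lemma}\label{generic}
Let $\phi$ be independent.
\begin{itemize}
\item[(i)] Different edges have different lengths.
\item[(ii)] If a scalene set of $d+2$ points in $\RR^d$ has all its distances in $D$, then the edges with these lengths form a complete graph on $d+2$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
The squared length of $\{a,b\}$ is $|\kappa(a,b)+\theta(b)-\theta(a)|^2$ with $\kappa(a,b)\in K^d$. We may treat the $\theta_i(a)$ as indeterminates. This polynomial involves exactly the variables belonging to $a$ and $b$, which gives (i).

Let $F$ be the set of $\binom{d+2}2$ edges in (ii). The Cayley--Menger determinant is a nonzero integer polynomial that vanishes on the squared distances of any $d+2$ points in $\RR^d$. Hence the squared lengths of $F$ are algebraically dependent over $K$. Choose a minimal dependent subset $F'\subset F$.

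Suppose a vertex $a$ has exactly $j$ neighbours $b_1,\dots,b_j$ in $F'$, with $1\le j\le d$. The gradients of the $j$ squared lengths with respect to $\theta(a)$ are $2(\theta(a)-\theta(b_i)-\kappa(a,b_i))$, and these are linearly independent. By the Jacobian criterion, the $j$ squared lengths are algebraically independent over the field generated by $K$ and the coordinates of all $\theta(b)$, $b\ne a$. That field contains the other squared lengths of $F'$, which are independent over $K$ by minimality. Thus $F'$ is independent, a contradiction.

So every vertex of $F'$ has degree at least $d+1$. Since $F'$ has at most $\binom{d+2}2$ edges, it is complete on $d+2$ vertices and equals $F$.
\end{proof}

\subsection{Reading patches from distances}
Throughout this subsection $\phi$ is independent. By the Lusin--Souslin theorem, $D$ is Borel and the edge of a given length is a Borel function of that length. All the constructions below are therefore measurable.

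A {\bf labelling} of $A\subset\RR^d$ is a map $\tau:A\to V$ such that $\{\tau x,\tau y\}$ is an edge of length $|x-y|$ whenever $x\ne y$. A set with at least three points has at most one labelling, since $\tau x$ is the common vertex of two distinct edges specified by their lengths.

\begin{lemma}\label{label}
Let $A$ be a subset of a ball of radius $4R$, with more than $N$ points and with all its nonzero distances in $D$. Then $A$ has a labelling $\tau$, and there is a unique $g\in O(d)$ with
\[
y-x=g\,v(\tau x,\tau y)\qquad(x\ne y\in A).
\]
\end{lemma}

\begin{proof}
Let $T\subset A$ be scalene with $j\le d+4$ points. The points that lie in $T$, or whose addition makes $T$ fail to be scalene, lie on at most $j^3$ spheres and hyperplanes. The set $A$ is $r/2$-separated. By the choice of $N$, any two such sets $T$ can therefore be enlarged by a common new point of $A$ and remain scalene.

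Write $e(x,y)$ for the edge of length $|x-y|$, and $e(T)$ for the set of edges coming from pairs in $T$. We claim that if $T$ is scalene and $3\le\#T\le d+2$, then $e(T)$ is a complete graph on $\#T$ vertices. For $\#T=d+2$ this is Lemma~\ref{generic}. For smaller $T$, choose new points $y,y'$ with $T\cup\{y,y'\}$ scalene. Then
\[
e(T)=e(T\cup\{y\})\cap e(T\cup\{y'\}).
\]
By downward induction this is an intersection of two complete graphs, hence complete, and it has $\binom{\#T}2$ edges. This proves the claim. In particular, scalene triples give triangles.

Fix $x\in A$. If $\{x,y_1,y_2\}$ is scalene, then $e(x,y_1)$ and $e(x,y_2)$ have a common vertex $c$. If $\{x,y_1,y_2,y_3\}$ is also scalene, then $e(x,y_3)$ meets both these edges and differs from $e(y_1,y_2)$, the third side of their triangle. Hence it contains $c$. Any two scalene triples containing $x$ can be enlarged by the same two points, so $c$ depends only on $x$. Call it $\tau x$.

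Any pair $x\ne y$ lies in a scalene triple, and $\tau x,\tau y$ are different vertices of the corresponding triangle. Thus $e(x,y)=\{\tau x,\tau y\}$. Since $v$ is additive on triangles, there is a map $u:A\to\RR^d$ with $v(\tau x,\tau y)=u(y)-u(x)$. It preserves distances, and $A$ lies in no hyperplane. This gives $g$.
\end{proof}

The next result is the core of the paper. Its proof assigns weights to pairs so that each point can collect total weight at most one. The distance measure then forces equality at every point.

\begin{prop}\label{reconstruct}
Let $\phi$ be independent of range $n$, and let $\vG$ be a stationary point process with $\sigma_\vG=\sigma^\phi$ on $[0,R_0)$. Then almost surely
\[
\vG=g\vL^\phi,
\]
where $g\in O(d)$ and the Delone set $\vL$ are Borel functions of $\vG$, and all $n$-patches of $\vL$ lie in $V$. Conditionally on $g$, the set $\vL$ is stationary. Its unconditional Palm measure gives the $n$-patch at $0$ the same distribution as $\nu$ does.
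\end{prop}

\begin{proof}
The density of $\vG$ is $\rho$. On $(0,8R]$ the measure $\sigma^\phi$ is carried by $D$. Hence, almost surely, all nonzero distances in $\vG$ that are at most $8R$ lie in $D$.

\smallskip\noindent\emph{Step 1: local labels.}
Call $x\in\vG$ {\bf rich} if $\vG\cap B(x,2R)$ has more than $N$ points. For such $x$, Lemma~\ref{label} gives a labelling $\tau_x$ of $\vG\cap B(x,4R)$ and a matrix $g_x$. Put $\tau x=\tau_x(x)$. If $x,y$ are rich and $|x-y|\le2R$, both labelled sets contain $\vG\cap B(y,2R)$. By uniqueness,
\begin{equation}\label{agree}
\tau_x(y)=\tau y,\qquad g_x=g_y .
\end{equation}

\smallskip\noindent\emph{Step 2: counting.}
Call an edge {\bf short} if $|z(a,b)|\le R$. Call $x,y\in\vG$ {\bf linked} if $|x-y|$ is the length of a short edge; then $|x-y|\le2R$. Let $m(x)$ be the number of points linked to $x$. For $a\in V$ put $k(a)=\#(a\cap B_R)-1$, so that $k(a)\ge N$ by \eqref{degree}. Define
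\[
q(x)=1/k(\tau x)\ \mbox{ if $x$ is rich},\qquad q(x)=1/N\ \mbox{ otherwise}.
\]
If $x$ is not rich, then $q(x)m(x)<1$. If $x$ is rich, consider the map
\begin{equation}\label{neighbours}
\{y:y\mbox{ linked to }x\}\longrightarrow(\tau x\cap B_R)\setminus\{0\},
\qquad y\mapsto z(\tau x,\tau_x y).
\end{equation}
It is injective, because $z$ is additive on triangles and nonzero on edges. So $q(x)m(x)\le1$, with equality exactly when \eqref{neighbours} is onto.

If $t$ is the length of the short edge $\{a,b\}$, put
\[
w(t)=\frac12\Bigl(\frac1{k(a)}+\frac1{k(b)}\Bigr),
\]
and put $w=0$ elsewhere. For linked $x,y$ we have $2w(|x-y|)\le q(x)+q(y)$. Indeed, a rich endpoint is labelled by one of $a,b$, two rich endpoints have different labels by \eqref{agree}, and $1/k\le1/N$. Mass transport gives
\[
\int w\,d\sigma_\vG\le\EE\sum_{x\in\vG\cap Q}q(x)m(x)\le\rho .
\]
In the process $\mu^\phi$, a point coming from the patch $a$ is linked to exactly $k(a)$ points. The same computation gives $\int w\,d\sigma^\phi=\rho$. Equality must therefore hold above. Almost surely every point of $\vG$ is rich and every map \eqref{neighbours} is onto.

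Now let $A\subset V$ be Borel, and repeat the computation with ${\bf 1}_A/k$ in place of $1/k$. For both processes the integral is the density of points with label in $A$. Thus
\begin{equation}\label{frequency}
\EE\,\#\{x\in\vG\cap Q:\tau x\in A\}=\nu\{\vL\in\Xi:\vL\cap B_n\in A\}.
\end{equation}

\smallskip\noindent\emph{Step 3: assembling the set.}
Suppose $\vG\ne\emptyset$, and let $\vG_0$ be a connected component under linking. By \eqref{agree}, $g_x=g$ is constant on $\vG_0$. Put
\[
\bar x=g^{-1}x-\phi(\tau x),\qquad \vL=\{\bar x:x\in\vG_0\}.
\]
For distinct $x,y\in\vG_0$ with $|x-y|\le2R$, we have $\bar y-\bar x=z(\tau x,\tau y)$. Since \eqref{neighbours} is onto, it follows that
\begin{equation}\label{local}
(\vL-\bar x)\cap B_R=\tau x\cap B_R .
\end{equation}

We need the following descent property. If $|u-\bar x|\ge2s$, then some $y$ linked to $x$ satisfies $|u-\bar y|\le|u-\bar x|-s$. To see this, move a distance $2s$ from $\bar x$ towards $u$, and use {\bf A(i)} and \eqref{local} to find $\bar y$ within distance $s$ of that position.

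By descent, every point of space is within $2s$ of $\vL$. Hence every $y\in\vG$ is within $2s+r/4$ of some $x\in\vG_0$. If $y\neq x$, the corresponding edge has $|z|\le2s+3r/4\le R$ and is short. So $\vG_0=\vG$.

Next we claim that, whenever $|u-\bar x|\le n$,
\[
u\in\vL\iff u-\bar x\in\tau x .
\]
For $|u-\bar x|\le R$ this is \eqref{local}. Otherwise take $y$ as in the descent property. Since $\bar y-\bar x$ leads from $\tau x$ to $\tau y$, we have $u-\bar x\in\tau x$ if and only if $u-\bar y\in\tau y$. The claim follows after finitely many steps. Thus $\tau x$ is the $n$-patch of $\vL$ at $\bar x$, and $\vG=g\vL^\phi$.

\smallskip\noindent\emph{Step 4: the law.}
Translating $\vG$ by $t$ replaces $(g,\vL)$ by $(g,\vL+g^{-1}t)$. So, on the event $\vG\ne\emptyset$, the conditional law of $\vL$ given $g$ is invariant under a countable dense set of translations, and hence under all translations. Equation \eqref{frequency} is now the assertion about the Palm measure. The Voronoi cell of $0$ is determined by the $2s$-patch. The Voronoi formula therefore shows that the event $\vG\ne\emptyset$ has the same mass as $\mu$, namely one.
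\end{proof}

\begin{coro}\label{infinite}
Let $\phi$ be independent of infinite range. Then $\mu^\phi$ is isomorphic to $\mu$ and is determined by its distances in $[0,R_0)$. The only stationary point processes with the same diffraction as $\mu^\phi$ are mixtures of $\mu^\phi$ and its image under $x\mapsto-x$.
\end{coro}

\begin{proof}
In Prop.~\ref{reconstruct} the Palm measure of $\vL$ is $\nu$, so the law of $\vL$ is $\mu$. The conditional laws given $g$ are invariant and average to the ergodic measure $\mu$, so almost all of them equal $\mu$. This is \eqref{mixture}. Applied to $\vG=\vL^\phi$, the construction returns $(1,\vL)$, because labellings are unique. Hence $\vL\mapsto\vL^\phi$ is an isomorphism.

Suppose the autocorrelations agree as well. On $0<|v|\le8R$, that of $\mu^\phi$ is carried by the edge vectors, and these meet each sphere about $0$ in at most one pair $\pm v$. Thus, for $\lambda$-almost every $g$, almost every $\vL^\phi$ has $gv=\pm v$ for all its difference vectors $v$ of length at most $8R$. The vectors from one point to the others within distance $2R$ span $\RR^d$. They all have the same sign, since otherwise the difference of two of them would not be an eigenvector. Hence $g=\pm1$.
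\end{proof}

\subsection{Existence of independent displacements}
Let $\Phi$ be the closed ball of radius $r/4$ in $L^\infty(\Xi,\nu;\RR^d)$. The law $\mu^\phi$ depends only on the class of $\phi$ in $\Phi$.

\begin{lemma}\label{dense}
For any countable field $K\subset\RR$, the displacements of infinite range that are independent over $K$ are dense in $\Phi$.
\end{lemma}

\begin{proof}
It is enough to approximate, to within $2\epsilon$, a displacement $\phi_0$ with $|\phi_0|\le r/4-2\epsilon$. We begin with a familiar hyperfiniteness argument.

The relation $\vL\sim\vL-z$, $z\in\vL$, is a cross-section relation of an essentially free measure preserving action of $\RR^d$. It is therefore amenable \cite[Prop.~4.3]{KPV}. By \cite{CFW}, on a suitable $V$ it is an increasing union of Borel equivalence relations $E_0\subset E_1\subset\cdots$ with finite classes, where $E_0$ is equality. For equivalent $a$ and $b=a-z$, put $c_0(a,b)=z+\phi_0(b)-\phi_0(a)$. This is an additive cocycle.

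Suppose that the cocycle $c_{j-1}$ takes values in $\QQ^d$ on $E_{j-1}$. Choose, in a Borel way, a base point $o$ in each $E_j$-class. There is a Borel function $\psi_j$, constant on $E_{j-1}$-classes, with $|\psi_j|\le\epsilon2^{-j}$ and $c_{j-1}(o,a)+\psi_j(a)\in\QQ^d$. Then
\[
c_j(a,b)=c_{j-1}(a,b)+\psi_j(b)-\psi_j(a)
\]
is rational on $E_j$ and agrees with $c_{j-1}$ on $E_{j-1}$. So $\psi=\phi_0+\sum_{j\ge1}\psi_j$ makes every $z(a,b)+\psi(b)-\psi(a)$ rational.

By Mycielski's theorem \cite{Myc}, the interval $(0,\epsilon/d)$ contains a Cantor set that is algebraically independent over $K$. Let $(a,i)\mapsto\theta_i(a)$ be a Borel injection of $V\times\{1,\dots,d\}$ into it, and take $\phi=\psi+\theta$.
\end{proof}

Now suppose that $X$ has finite local complexity. Let $K_X$ be the countable field generated by the coordinates of all points of all elements of $\Xi$. Choose $\epsilon_n>0$ with $\sum_{n\ge1}\epsilon_n\le r/8$, and suppose that the tails $t_n=\sum_{m>n}\epsilon_m$ satisfy
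\begin{equation}\label{decay}
\liminf_{n\to\infty}\frac{\log p(n)}{\log(1/t_n)}=0 .
\end{equation}
Such weights always exist. If $p$ grows polynomially, as it does for polytopal model sets and self-similar tilings, any exponentially decaying weights satisfy \eqref{decay}.

Let $\phi_0:\Xi\to B_{r/8}$ be any map that varies by $O(t_n)$ among sets with the same $n$-patch; for example, $\phi_0=0$. For each integer $n\ge1$ and each $n$-patch $a$, choose $u_n(a)$ independently and uniformly in $B_1$. Put
\begin{equation}\label{series}
\phi(\vL)=\phi_0(\vL)+\sum_{n\ge1}\epsilon_n u_n(\vL\cap B_n).
\end{equation}
This is a continuous displacement.

\begin{lemma}\label{almostsure}
For any countable field $K\supset K_X$, the displacement \eqref{series} is almost surely independent over $K$.
\end{lemma}

\begin{proof}
We take $\psi=0$. Fix an integer $m$ and a polynomial $P$ over $K$ of degree $\delta\ge1$ in $j$ vector variables. There are countably many such choices. So it suffices to show that, almost surely, $P(\phi(\vL_1),\dots,\phi(\vL_j))\ne0$ for all $\vL_1,\dots,\vL_j\in\Xi$ with distinct $m$-patches.

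For $n\ge m$, fix one representative in $\Xi$ of each $n$-patch. If $P$ vanishes on some such tuple, then $|P|\le C t_n$ on the corresponding tuple of representatives, with $C$ independent of $n$. For a fixed tuple of representatives, condition on all the variables except those of level $m$. This shows that its image under $\phi$ has a density bounded independently of $n$.

The part of a fixed bounded set on which $|P|\le\eta$ has volume $O(\eta^{1/\delta})$. Indeed, after a linear change of coordinates $P$ is a constant multiple of a polynomial monic of degree $\delta$ in one variable, and one can factor it in that variable. The exceptional probability is therefore $O(p(n)^j t_n^{1/\delta})$ for every $n\ge m$. By \eqref{decay} it is zero.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $(X,\mu)$ satisfy {\bf A(i),(ii),(iii)}. For all $\phi$ in a dense $G_\delta$ subset of $\Phi$, the process $\mu^\phi$ is determined by its distances in $[0,R_0)$, where $R_0$ depends only on $d,r,s$. For a dense set of these $\phi$, it is also isomorphic to $\mu$ and is determined by its diffraction up to mixing with its inversion.
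\end{theorem}

\begin{proof}
By Lemma~\ref{dense} and Cor.~\ref{infinite}, it remains to show that the set of $\phi$ with the first property is a $G_\delta$. Every competing process lives on $\cD_{r/2}$. The invariant probability measures on $\cD_{r/2}$ form a compact metric space, on which the distance measure is vaguely continuous. The map $\phi\mapsto\mu^\phi$ is continuous as well.

Let $F_j$ be the set of $\phi$ for which some invariant $\mu'$ has distance measure $\sigma^\phi$ on $[0,R_0)$ and lies at distance at least $1/j$ from every mixture \eqref{mixture}. If $\phi_i\in F_j$ converge to $\phi$, any limit point of the corresponding $\mu'_i$ shows that $\phi\in F_j$. So $F_j$ is closed, and the set in question is the complement of $\bigcup_jF_j$.
\end{proof}

\begin{theorem}\label{random}
Suppose in addition that $X$ has finite local complexity and that \eqref{decay} holds. Then, for almost every displacement \eqref{series}, the process $\mu^\phi$ is isomorphic to $\mu$ and is determined by its distances in $[0,R_0)$. Its diffraction determines it up to mixing with its inversion.
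\end{theorem}

\begin{proof}
Combine Lemma~\ref{almostsure} with Cor.~\ref{infinite}.
\end{proof}

\begin{coro}\label{universal}
Every essentially free ergodic probability preserving action of $\RR^d$ is isomorphic to a Delone point process that is determined by its distances in a bounded interval, and hence by its powder diffraction.
\end{coro}

\begin{proof}
Such an action is isomorphic to a process satisfying {\bf A(i),(ii),(iii)}; see, for instance, \cite[Thms.~1.1 and 1.2]{Bj}. Apply Thm.~\ref{main}.
\end{proof}

\section{Model sets}

Displacements of finite range $n$ preserve finite local complexity and form the finite-dimensional set $(B_{r/4})^{V}$. Lebesgue almost every such displacement is independent over $K_X$, with $\psi=0$.

\begin{prop}\label{finite}
Assume {\bf A(i),(ii),(iv)} and $n_0\le n<\infty$. For almost every $\phi$ of range $n$, the following hold.
\begin{itemize}
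\item[(i)] If $\sigma_\vG=\sigma^\phi$ on $[0,R_0)$, then $\vG=g\vL^\phi$, where $\vL$ has the same mean $n$-patch frequencies as $\mu$.
\item[(ii)] If $\sigma_\vG=\sigma^\phi$ everywhere, then almost surely any two $(n-R)$-patches of $\vL$ occur, in the same relative position, in some element of $X$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is Prop.~\ref{reconstruct}. Its proof also shows that $\vL-\vL\subset K_X^d$.

In (ii), almost surely every distance in $\vG$ lies in the countable set of distances occurring in the sets $\vL_1^\phi$, $\vL_1\in X$. Suppose $x,y\in\vL$ have different $n$-patches $a,b$. The polynomial $|y-x+\phi(b)-\phi(a)|^2$ in the values of $\phi$ determines $(a,b,y-x)$ up to reversal. By independence, these two $n$-patches occur in this relative position in some $\vL_1$.

If $x\ne y$ have the same $n$-patch, replace $y$ by $y'\in\vL$ with $0<|y'-y|\le R$. Its $n$-patch is different, since $\cG$ has no loops, and it determines the $(n-R)$-patch at $y$.
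\end{proof}

Suppose $X$ is uniquely ergodic and has local rules, meaning that for some finite radius every Delone set whose patches of that radius occur in $X$ belongs to $X$. Then (i) already shows that, for large $n$, almost every $\mu^\phi$ is determined by its distances in $[0,R_0)$. This applies to the vertex sets of the Penrose tilings. For model sets we can do without local rules.

Let $\tilde L\subset\RR^d\times\RR^m$, $m\ge1$, be a lattice whose projections to both factors are injective and whose projection to $\RR^m$ is dense. Write its elements as $(x,x^\star)$, $x\in L$, and put $\vL(W)=\{x\in L:x^\star\in W\}$. We use uniform distribution \cite{Sch,Moody}: there is $c>0$ such that $\vL(U)$ has density $c\vol U$ for every bounded $U$ with boundary of measure zero.

Let $W$ be a convex polytope with nonempty interior. The hull $X$ of $\vL(W)$ has finite local complexity and a unique invariant probability measure $\mu$. Every $\vL(W+t)$ has the patch frequencies of $\mu$. A period $z$ of an element of $X$ would satisfy $jz^\star\in W-W$ for all integers $j$, so {\bf A(iv)} holds.

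\begin{theorem}\label{model}
For every sufficiently large $n$ and Lebesgue almost every displacement $\phi$ of range $n$, the displaced model set $\mu^\phi$ is determined by its distances in $[0,\infty)$, that is, by its powder diffraction.
\end{theorem}

\begin{proof}
We first find finite sets $F_1\ni0$ and $F_2$ in $L$ such that
\[
U=\bigcap_{f\in F_1}(W-f^\star)\setminus\bigcup_{f\in F_2}(W-f^\star)
\]
is a nondegenerate parallelepiped, with some faces omitted.

Let $v_+,v_-$ be the unique maximizer and minimizer on $W$ of a generic linear functional. Choose $-f^\star$ in the interior of $W-W$ and close to $v_+-v_-$. Then $U_0=W\cap(W-f^\star)$ has nonempty interior and diameter as small as we please. Choose facets of $W$ with linearly independent outer normals $\xi_1,\dots,\xi_m$, and an interior point $y_0$ of $U_0$. If $U_0$ is small enough, density of $L^\star$ provides, for each $i$, two translates of $W$ by elements of $L^\star$ that agree on $U_0$ with half-spaces
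\[
\{\xi_i\cdot y\le\alpha_i\},\qquad\{\xi_i\cdot y\le\beta_i\},
\qquad \alpha_i<\xi_i\cdot y_0<\beta_i .
\]
We can take $\beta_i-\alpha_i$ as small as we please. Then $U=\{y:\alpha_i<\xi_i\cdot y\le\beta_i\mbox{ for all }i\}$ lies in $U_0$ and has the required form. Let $P=\overline U$.

Call a point $x$ of a set $\vL$ {\bf marked} if $x+F_1\subset\vL$ and $(x+F_2)\cap\vL=\emptyset$. The marked points of $\vL(W)$ form $\vL(U)$. Take $n\ge n_0$ with $F_1\cup F_2\subset B_{n-R}$, and let $\vG=g\vL^\phi$ be a competing process as in Prop.~\ref{finite}.

Every finite pattern in $X$ occurs in $\vL(W)$. So, translating a realization of $\vL$ to contain $0$, we have $\vL\subset L$ and
\begin{equation}\label{stars}
x^\star-x'^\star\in P-P,\qquad y^\star-x^\star\in W-P
\end{equation}
for all marked $x,x'$ and all $y\in\vL$. Since $P$ is a parallelepiped, the first relation places the stars of all marked points in one translate $P+t$. The density of marked points exists by the ergodic theorem and is at most $c\vol P$. Its mean is $c\vol P$, so equality holds almost surely. Their stars are therefore dense in $P+t$.

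The second relation in \eqref{stars} now gives $y^\star-t-P\subset W-P$. Cancelling support functions gives $y^\star\in W+t$. Thus $\vL\subset\vL(W+t)$. Comparing mean densities once more, the two sets almost surely differ in density zero. So $\vL$ almost surely has all the patch frequencies of $\mu$. By the ergodic theorem, its conditional law given $g$ is $\mu$.
\end{proof}

\section{Questions of symmetry}

An independent displacement destroys point symmetry, whereas the relaxation of an icosahedral quasicrystal should itself be icosahedral. Uniqueness survives this restriction. Let $H\subset O(d)$ be a finite group preserving $X$ and $\mu$. For a displacement $\phi$ put
\[
\phi_H(\vL)=\frac1{\#H}\sum_{h\in H}h^{-1}\phi(h\vL).
\]
Then $\phi_H(h\vL)=h\phi_H(\vL)$, so $\mu^{\phi_H}$ is $H$-invariant.

\begin{theorem}\label{symmetric}
Assume {\bf A(i),(ii),(iii)}. For a dense $G_\delta$ set of the $H$-equivariant elements of $\Phi$, the displaced process is determined by its distances in $[0,R_0)$. In the setting of Thm.~\ref{random}, the same holds almost surely for $\phi_H$.
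\end{theorem}

\begin{proof}
Averaging over $H$ does not increase the uniform norm and fixes equivariant displacements. By Lemmas~\ref{dense} and \ref{almostsure} and the proof of Thm.~\ref{main}, it is enough to treat $\phi_H$ when $\phi$ is independent, of infinite range, over a field $K$ containing the entries of $H$.

Let $h\ne1$. If an aperiodic $\vL$ satisfies $h\vL=\vL+t(\vL)$, then $t(\vL+x)=t(\vL)+(h-1)x$. By Poincar\'e recurrence such $\vL$ form a null set. We may therefore take $V$ to be $H$-invariant and free of them.

Give $\cG$ the lengths defined by $\phi_H$. Its components are the translation classes in $V$. The group $H$ permutes them freely, and it preserves lengths, short edges and the function $k$. Thus the Borel graph $\cG/H$ is isomorphic, with its lengths, to a union $\cG_1$ of one component from each $H$-orbit. This choice need not be measurable, since we use it only to verify algebraic properties.

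On $\cG_1$ we have $\phi_H=\psi_H+\theta_H$, and
\[
z(a,b)+\psi_H(b)-\psi_H(a)
=\frac1{\#H}\sum_{h\in H}h^{-1}\bigl(z(ha,hb)+\psi(hb)-\psi(ha)\bigr)\in K^d .
\]
For vertices $a$ of $\cG_1$, the coordinates of the $\theta_H(a)$ are linearly independent $K$-linear forms in the coordinates of $\theta$. Hence they are algebraically independent. So Lemmas~\ref{generic} and \ref{label} hold for $\cG/H$, with vectors computed in any lift of the component concerned.

Steps 1 and 2 of Prop.~\ref{reconstruct} now apply with labels in $V/H$. Step 3, carried out in a lift, gives $\vG=g\vL^{\phi_H}$. The $\#H$ lifts give the pairs $(gh^{-1},h\vL)$, and we choose one uniformly at random. As in Step 4, $\vL$ is stationary given $g$, and $\vG$ is almost surely nonempty. The Palm measure of $\vL$ is $H$-invariant and has the same image in $V/H$ as $\nu$, so it equals $\nu$. Ergodicity gives \eqref{mixture}, as in Cor.~\ref{infinite}.
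\end{proof}

\section{Extinctions and cycles}

We finish with undisplaced structures. In this section $\mu$ is any ergodic process on $\cD_r$ with positive density and pure point diffraction. We recall what we need from \cite[\S\S1--2]{LM1}.

Let $\cS$ be the set of Bragg peaks, and write $N_h(\vL)=\sum_{x\in\vL}h(x)$. The map $\widehat h\mapsto N_h$ extends to an isometry from $L^2(\widehat\gamma)$ into $L^2(\mu)$. It sends ${\bf 1}_{\{k\}}$, $k\in\cS$, to an eigenfunction $f_k$, and $f_{-k}=\overline{f_k}$. Let $\mathcal F$ be the abelian group generated by symbols $[k]$, $k\in\cS$, with relations $[0]=0$ and $[-k]=-[k]$. The {\bf cycle group} $\cZ$ is the kernel of the map $\mathcal F\to\RR^d$, $[k]\mapsto k$. Let $\cZ_j$ be the set of cycles that are sums of at most $j$ symbols.

On a cycle $[k_1]+\dots+[k_l]$ the product $f_{k_1}\cdots f_{k_l}$ is a nonzero constant. Its phase defines a character $c_\mu$ of $\cZ$. Given the diffraction, the correlations up to order $j$ are equivalent to the restriction of $c_\mu$ to $\cZ_j$, and all correlations together determine $\mu$ \cite[Props.~2.4, 2.5 and Thm.~1.4]{LM1}.

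What needs proof is that changing the phases again produces a point process. We use the observation that taking only the values $0$ and $1$ is a condition on low moments; compare \cite{JK}.

\begin{theorem}\label{criterion}
Let $j\ge4$. The map $\mu'\mapsto c_{\mu'}/c_\mu$ is a bijection from the ergodic point processes having the same correlations as $\mu$ up to order $j$ onto the character group of $\cZ/\langle\cZ_j\rangle$. In particular, these correlations determine $\mu$ among ergodic point processes if and only if $\cZ_j$ generates $\cZ$.
\end{theorem}

\begin{proof}
A process with the same autocorrelation is $r$-separated and has the same diffraction. So the facts just recalled show that the map is well defined and injective.

Let $\omega$ be a character of $\cZ$ that is trivial on $\cZ_j$, and extend it to a character $\chi$ of $\mathcal F$. On the closed span $\mathcal H$ of the $f_k$, define a unitary operator by $Mf_k=\chi([k])f_k$. It commutes with translations and complex conjugation. For finite linear combinations $F_i$ of the $f_k$ and $l\le4$,
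\begin{equation}\label{four}
\int MF_1\cdots MF_l\,d\mu=\int F_1\cdots F_l\,d\mu,
\end{equation}
because only cycles contribute. In particular, $M$ preserves their $L^4$ norms. By the Halmos--von Neumann theorem and Fej\'er summation on a compact abelian group, every bounded element of $\mathcal H$ is an $L^4$ limit of such combinations. Thus \eqref{four} holds for all bounded $F_i\in\mathcal H$.

For a half-open dyadic cube $C$ of diameter less than $r$, let $N_C\in\mathcal H$ count the points in $C$, and put $Y_C=MN_C$. Then $Y_C$ is real, and \eqref{four} gives
\[
\int(Y_C^2-Y_C)^2\,d\mu=\int(N_C^2-N_C)^2\,d\mu=0 .
\]
So $Y_C\in\{0,1\}$ almost surely. Likewise $Y_CY_{C'}=0$ if $C,C'$ are disjoint and their union has diameter less than $r$. By linearity, $Y_C$ is the sum of the $Y_{C'}$ over the children $C'$ of $C$.

Almost surely, then, each cube with $Y_C=1$ has exactly one child with the same property, and the limits of the resulting chains form an $r$-separated set $\vL'$. Approximating $h\in C_c(\RR^d)$ uniformly by dyadic step functions gives $N_h(\vL')=(MN_h)(\vL)$ almost surely. Hence $\vL\mapsto\vL'$ is equivariant, and its law $\mu'$ is ergodic with the same autocorrelation as $\mu$. The eigenfunctions of $\mu'$ pull back to $Mf_k$, so $c_{\mu'}=\omega c_\mu$. In particular, the correlations agree up to order $j$.
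\end{proof}

So from order four onwards the obstruction found in \cite{LM1} is real, and it depends only on the set of Bragg peaks. It can be present at every order.

\begin{prop}\label{example}
There is a regular model set in $\RR$ whose point process is not determined by any finite number of correlations.
\end{prop}

\begin{proof}
Let $G=\TT\times\prod_{j\ge2}\TT^j$, with coordinates $t$ and $y_{j,1},\dots,y_{j,j}$, and put $y_{j,0}=-\sum_{i=1}^jy_{j,i}$. Choose disjoint nondegenerate closed arcs $I_{j,i}\subset\TT$, $0\le i\le j$, accumulating at a single point outside them. Let $W$ be the closure of
\[
\bigcup_{j,i}\{t\in I_{j,i},\ y_{j,i}\in[0,1/2]\}.
\]
Take $\alpha\in G$ generating a dense subgroup. Then $\{l\in\ZZ:l\alpha\in W\}$ is a regular model set. Its Bragg peaks are the $k$ for which $e^{2\pi ik}$ is the value at $\alpha$ of a character in the Fourier support of ${\bf 1}_W$ \cite{Sch}. In additive notation, this support lies in $\bigcup_{j,i}(\ZZ t+\ZZ y_{j,i})$ and contains every $y_{j,i}$.

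Fix $j$. For a cycle, let $L_i$ be the sum of the coefficients of $y_{j,i}$ over those entries lying in $\ZZ t+\ZZ y_{j,i}$. Each $L_i$ is a homomorphism $\cZ\to\ZZ$. Since $\sum_iL_iy_{j,i}=0$, the $j+1$ numbers $L_i$ are equal. On $\cZ_j$ at least one of them vanishes, so all do. But the relation $\sum_iy_{j,i}=0$ gives a cycle with $L_0=1$. Thus $\cZ_j$ does not generate $\cZ$, and Thm.~\ref{criterion} applies for every $j\ge4$.
\end{proof}

\section{Final comments}

Some hypothesis on periods is needed in Thm.~\ref{main}. A displacement of a lattice is only a translation, and there are non-isometric lattices in $\RR^{16}$ with the same distance measure \cite{Milnor}.

Our uniqueness theorems are generic statements about exact data. They do not decide whether a particular undisplaced structure is determined by its diffraction, and we have not estimated the resolution needed to recover patches of a given size. The proof of Prop.~\ref{reconstruct} does give a procedure: group the distances into triangles, read off the patches, and obtain their frequencies from \eqref{frequency}. It would be useful to make this quantitative.

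The dynamical spectrum in Prop.~\ref{example} has infinite rank. We have not settled whether every uniformly discrete pure point process with finitely generated dynamical spectrum is determined by finitely many correlations. By Thm.~\ref{criterion}, this is now exactly the question of whether its cycle group is always generated by cycles of bounded length.

\end{document}
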